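# A quartic bound for the wall immersion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wollan proved that a graph with no weak immersion of the $r$-wall has tree-cut width less than $4r^{10}g(r)$, where $g$ is the function in the grid theorem. With the best known grid theorem, this is $r^{16}\operatorname{polylog} r$. We prove the bound $r^{4}\operatorname{polylog} r$. The exponent cannot be smaller than $2$.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Immersion means weak immersion. The *$r$-wall* is as in [21]: the subcubic spanning subgraph of the $r\times r$ grid consisting of its $r$ rows and alternate vertical edges.

A *tree-cut decomposition* of $G$ partitions $V(G)$ into possibly empty bags indexed by the nodes of a tree. Its *adhesion* is the largest size of an edge cut defined by a tree edge. The *torso* at a node is obtained by identifying the vertices in each branch at that node to a single vertex. Its *3-center* is obtained by repeatedly suppressing such new vertices of degree at most two. The *width* is the maximum of the adhesion and the orders of the 3-centers. The *tree-cut width* $\operatorname{tcw}(G)$ is the minimum width of a decomposition.

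Let $f(r)$ be the largest tree-cut width of a graph with no immersion of the $r$-wall. Let $g(r)$ be the least treewidth that forces a subdivision of the $r$-wall. The notation $\tilde O$ hides a fixed power of the logarithm of its argument.

**Previous results.** The main theorem of Wollan [21] is $f(r)<4r^{10}g(r)$. The improvements known to me all come from improving $g$. Chekuri and Chuzhoy [2] proved $g(r)=\tilde O(r^{98})$, Chuzhoy and Tan [5] proved $g(r)=\tilde O(r^{9})$, and a recent preprint of Hajiaghayi [8] proves $g(r)=\tilde O(r^{6})$. The best previous bound is therefore $f(r)=\tilde O(r^{16})$.

**New results.**

**Theorem 1.** *There are constants $C,c$ such that, for every $r\ge2$, every graph of tree-cut width greater than $Cr^4\log^c r$ contains the $r$-wall as an immersion.*

The first step of the proof also gives an explicit bound of the same form as Wollan's.

**Theorem 2.** *For $r\ge 3$, we have $f(r)\le 30r^2g(r)$.*

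The exponent in Theorem 1 is smaller than the best known exponent of $g$. So the theorem goes beyond what would follow from removing the factor $r^{10}$ altogether.

The graph on $r^2-1$ vertices with $r^2$ edges between each pair shows that $f(r)\ge r^2-1$. I do not determine the optimal exponent, which now lies between $2$ and $4$. An exponent below $3$ would improve the grid theorem. Indeed, treewidth $k$ gives a subcubic topological minor of treewidth $k/\operatorname{polylog}k$ [3], treewidth is $O(\operatorname{tcw}^2)$ [7], and in a subcubic graph an immersion of a graph of minimum degree at least two is a subdivision.

**Outline.** We first reduce to maximum degree $15r^2$ (Section 3). We then show that a well-linked cluster with $\tilde O(r^4)$ boundary edges either contains the wall or routes arbitrary pairings of about $r$ terminals (Sections 4 and 5). Given $2r$ such clusters that are highly connected to each other, we build the wall with one row per cluster (Section 6). If there is no such family, we construct the decomposition (Section 7).

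The only unrefereed result used in the proofs is (Q4) below. Replacing it by [5, Theorem 3.1] gives $f(r)=\tilde O(r^9)$ with the same proof.

## 2. Notation and quoted results

Logarithms are to base two. For disjoint vertex sets $A,B$, let $e(A,B)$ be the number of edges between them, and put $d(A)=e(A,V\setminus A)$. A subscript indicates the graph when needed. The function $d$ is submodular and satisfies
$$d(A\setminus B)+d(B\setminus A)\le d(A)+d(B).\tag{1}$$
Hence $d(A\setminus B)\le d(A)$ or $d(B\setminus A)\le d(B)$. So any cover of $V$ can be *uncrossed* into a partition, replacing each set by a subset with no larger value of $d$.

A *weighting* is a function $b:V\to\mathbb Z_{\ge0}$, and $b(A)$ is its sum over $A$. We write $G/A$ for the graph obtained by identifying $A$ to one vertex and deleting loops. We write $L(G)$ for the simple line graph of $G$.

Since the wall is subcubic, a graph with no $r$-wall immersion has no $r$-wall minor, and hence no $r\times r$ grid minor. We use two standard facts about treewidth. A bramble of order $m$ forces treewidth at least $m-1$. Also, in a vertex-weighted graph of treewidth $t$, one can delete at most $t+1$ vertices so that each component has at most half the total weight.

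Two disjoint vertex sets are *linked* if any two subsets of the same size $j$, one from each, are joined by $j$ disjoint paths. A set is *node-well-linked* if any two disjoint subsets of it are linked.

A *chain* of width $w$ and length $\ell$ consists of:

- disjoint connected subgraphs $C_1,\dots,C_\ell$;
- disjoint $w$-sets $A_i,B_i$ that are linked in $C_i$;
- $w$ paths from $B_i$ to $A_{i+1}$ for each $i<\ell$, all pairwise disjoint and internally disjoint from every $C_j$.

A strong path-of-sets system in the sense of [2, 5, 8] is a chain. A chain in a minor lifts to a chain in the original graph. Given $t$ disjoint $A_i$–$B_i$ paths in $C_i$ for every odd $i$, we can *stitch* them through the even-numbered subgraphs into $t$ disjoint long paths.

We quote the following results.

**(Q1)** (Wollan [21, Observation 1 and Lemmas 11, 12].)

- (a) The star with $r^2$ leaves and every edge tripled immerses the $r$-wall.
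- (b) If $1\le d(A)\le k$ and both $G/A$ and $G/(V\setminus A)$ have tree-cut width at most $k$, then so does $G$.
- (c) For $t,\Delta\ge1$, a graph of treewidth at most $t$ and maximum degree at most $\Delta$ has tree-cut width at most $(2t+2)\Delta$.

**(Q2)**

- (a) (Seymour [17], Thomassen [19].) Suppose that $s_1,s_2,t_1,t_2$ are distinct vertices and that there are no disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths. Then there is a set $U$ of other vertices with the following properties. Each component induced by $U$ has at most three neighbours. Deleting $U$ and making each of these neighbourhoods a clique gives a graph that embeds in a disc with $s_1,s_2,t_1,t_2$ on the boundary in this order.
- (b) (Robertson, Seymour and Thomas [16].) A planar graph of treewidth at least $6j$ has a $j\times j$ grid minor.

**(Q3)** (Chuzhoy and Tan [5, Theorem 2.3].) Treewidth $\tilde O(\kappa\ell^{48})$ forces a chain of width $\kappa$ and length $\ell$ with the following additions for each $i$. There is a connected subgraph $S_i$ with a node-well-linked $\kappa$-set $Y_i$. There is a $\kappa$-set $X_i$ linked to $A_i$ in $C_i$. There is a family $\mathcal Q_i$ of $\kappa$ disjoint $X_i$–$Y_i$ paths. Apart from the ends of these paths, all the additions are disjoint from each other and from the chain.

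**(Q4)** (Hajiaghayi [8, Theorem 1.2].) Let $w,\rho,\ell\ge2$, and let $A,B,Y$ be disjoint $\kappa$-sets in a graph. Suppose that every vertex of $Y$ has degree one, and that there are $\kappa$ disjoint $A$–$B$ paths and also $\kappa$ disjoint $A$–$Y$ paths. If $\kappa\ge C_0w\rho\ell\log^{c_0}(w\rho\ell+2)$, for absolute constants $C_0,c_0$, then one of the following exists:

- a minor containing a chain of width $w$ and length $\ell$;
- a *crossbar* of width $\rho$. This consists of $\rho$ disjoint $A$–$B$ paths and $\rho$ disjoint *hairs*. There is one hair from each of these paths to $Y$, and it meets the $A$–$B$ paths only in its first vertex.

**(Q5)** (The cut-matching game of Khandekar, Rao and Vazirani [10].) On an even number $\rho$ of vertices, one can adaptively choose $O(\log^2\rho)$ bisections with the following property. Whichever perfect matching is supplied across each bisection, their union satisfies $d(A)\ge|A|/2$ whenever $|A|\le\rho/2$.

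**(Q6)** (Haxell [9].) Let $\mathcal H_1,\dots,\mathcal H_j$ be families of sets of size at most $\ell$. Suppose that, for every nonempty $I\subseteq\{1,\dots,j\}$, no set of at most $2\ell|I|$ elements meets all members of $\bigcup_{i\in I}\mathcal H_i$. Then one can choose pairwise disjoint members, one from each family.

**(Q7)** (The connector packing theorem of West and Wu [20].) Suppose that every two vertices of a set $S$ are joined by $10k$ edge-disjoint paths. Then there are $k$ trees with vertex set $S$ whose edges can be represented by paths with the same ends. These paths have no internal vertex in $S$, and are pairwise edge-disjoint over all $k$ trees.

**(Q8)** (Singh and Lau [18].) If a convex combination of spanning trees of a graph has degree at most $B$ at every vertex, then the graph has a spanning tree of maximum degree at most $\lceil B\rceil+1$.

## 3. Tangles and degree reduction

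We use tangles of edge cuts. A *tangle of order $\theta$* is a family of vertex sets $A$ with $d(A)<\theta$, called *small*, such that:

- whenever $d(A)<\theta$, either $A$ or its complement is small;
- no three small sets, possibly equal, cover $V$.

It follows that:

**(T)** If $d(A)<\theta$ and $A$ is contained in the union of two small sets, then $A$ is small.

A weighting $b$ is *free* if $b(A)\le d(A)$ for every small set $A$. A vertex is *thin* if it lies in a small set $A$ with $d(A)\le2$.

**Lemma 3.** *Consider a tangle of order $\theta$ in a connected graph. Let $b$ be a free weighting of total weight $\beta$, where $5\beta+2<\theta$.*

- *(a) All vertices $v$ for which $b+\mathbf 1_v$ is not free lie in one small set $U$ with $d(U)\le\beta$.*
- *(b) All non-thin vertices $v$ for which $b+3\cdot\mathbf 1_v$ is not free lie in one small set $U$ with $d(U)\le5\beta$.*
- *(c) No small set contains all the non-thin vertices.*

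*Proof.* The function $h=d-b$ is submodular. It is nonnegative on every subset of a small set, since such a subset is small or has $d\ge\theta>\beta$. Thus, for small sets $A,A'$,
$$h(A\cup A')\le h(A)+h(A').\tag{2}$$
By (T), the union is small whenever the right side is at most $4\beta+2$.

(a) Each such vertex lies in a small set with $h=0$. By (2), the union of these sets is small and has $h=0$.

(b) Each such vertex lies in a small set with $h\le2$. Take a minimal family of these sets covering the vertices in question. If it has at most $2\beta$ members, then (2) shows that its union is small and has $d\le4\beta+\beta$.

Otherwise take $m=2\beta+1$ of its members, $A_1,\dots,A_m$. Let $P_i$ be the set of vertices that lie in $A_i$ and in no other of these $m$ sets. Let $B_j$ be the set of vertices that lie in at least $j$ of them. By minimality, $P_i$ contains a non-thin vertex, so $d(P_i)\ge3$. We claim that
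$$\sum_i d(P_i)+\sum_{j\ge3}d(B_j)\le\sum_i d(A_i).\tag{3}$$
Consider an edge whose ends lie in the sets indexed by $I$ and $I'$ respectively, where $|I|\le|I'|$. It contributes $|I\triangle I'|$ to the right side. If $I,I'$ are distinct singletons, it contributes $2$ to each side. In every other case it contributes at most $|I'|-|I|$ to the left side. This proves (3).

The right side of (3) is at most $2m+\sum_{j\ge1}b(B_j)$. By (2), $B_1$ is small, so $d(B_j)\ge b(B_j)$ for all $j$. Hence $3m\le2m+b(B_1)+b(B_2)\le2m+2\beta$, a contradiction.

(c) Suppose that $Z$ is such a set. Together with small sets having $d\le2$, it covers $V$. Uncross this cover. Start with the part contained in $Z$, or with any nonempty part if that one is empty. Repeatedly add a part adjacent to the current union. This never increases $d$, so by (T) the union stays small. Eventually it equals $V$, a contradiction. ∎

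**Lemma 4.** *Let $k\ge15r^2$. If some graph with no $r$-wall immersion has tree-cut width greater than $k$, then there is such a graph that is connected and has maximum degree at most $15r^2$.*

*Proof.* Choose such a graph $G$ with the fewest vertices. We first show that it is 3-edge-connected (compare [6]).

It is connected, since decompositions of the components can be joined by tree edges.

Suppose that a vertex $v$ has degree at most two. Suppress $v$ and take a decomposition of width at most $k$. Attach a leaf with bag $\{v\}$ at a node whose bag contains a neighbour of $v$. The old cut sizes and 3-centers are unchanged, and the new ones have size at most two. This is a contradiction, so $G$ has minimum degree at least three.

By Menger's theorem, $G/A$ immerses in $G$ whenever there is $z\in A$ such that
$$d(A')\ge d(A)\quad\text{for all }A'\text{ with }z\in A'\subseteq A.\tag{4}$$
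If a minimum cut had at most two edges, both its sides would satisfy (4) and have at least two vertices. This would contradict minimality and (Q1b). So $G$ is 3-edge-connected.

Now fix a vertex $z$. The sets avoiding $z$ form a tangle of infinite order with no thin vertices. Choose a maximal set $Y\subseteq V\setminus\{z\}$ such that $3\cdot\mathbf 1_Y$ is free. By Menger's theorem there are edge-disjoint paths to $z$, three from each vertex of $Y$. Thus $|Y|<r^2$ by (Q1a).

Lemma 3(b) gives a set $Z$ with $z\in Z\subseteq Y\cup\{z\}$ and $d(Z)\le15r^2$. Choose $A$ with $z\in A\subseteq Z$ and $d(A)$ minimum. Then (4) holds.

Suppose that $\deg z>15r^2$. Then $|A|\ge2$, so $\operatorname{tcw}(G/A)\le k$ by minimality. We have $A\ne V$, since $|V|>k$. The graph $G/(V\setminus A)$ has at most $r^2+1\le k$ vertices. Now (Q1b) gives $\operatorname{tcw}(G)\le k$, a contradiction. ∎

*Proof of Theorem 2.* A graph with no $r$-wall immersion has treewidth at most $g(r)-1$. Apply Lemma 4 with $k=30r^2g(r)$, and then (Q1c). ∎

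## 4. Minors in line graphs

The *size* of a simple graph is its number of vertices plus its number of edges. Write $\operatorname{vol}(X)$ for the sum of the degrees of the vertices in $X$. The next lemma is a weighted form of a known argument [13, 11].

**Lemma 5.** *Let $\Gamma$ have all degrees between $1$ and $\Delta$. Let $S\subseteq V(\Gamma)$ have volume $s\ge2$, and let $0<\phi\le1$. Suppose that*
$$e(X,S\setminus X)\ge\phi\min\{\operatorname{vol}X,\operatorname{vol}(S\setminus X)\}\qquad\text{for all }X\subseteq S.$$
*If $s\ge C_1\Delta p\,\phi^{-2}\log s$, for a suitable absolute constant $C_1$, then $\Gamma$ contains every simple graph $H$ of size at most $p$ as a minor.*

*Proof.* We maintain a partition of $S$ into a discarded set $A$, a remainder $R$, and the branch sets of a model of an induced subgraph of $H$. Initially $R=S$. While some vertex $v$ of $H$ has no branch set, perform the first applicable step.

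1. If a nonempty $X\subseteq R$ has $\operatorname{vol}X\le\frac12\operatorname{vol}R$ and $e(X,R\setminus X)\le\frac\phi2\operatorname{vol}X$, move $X$ to $A$.
2. If the branch set of a neighbour of $v$ has no edge to $R$, move that branch set to $A$.
3. Otherwise, ball growing shows that $\Gamma[R]$ has diameter $O(\phi^{-1}\log s)$. Choose a vertex of $R$ and join it, by shortest paths in $R$, to neighbours of the required branch sets. The union of these paths becomes the branch set of $v$.

The branch sets always have total volume $O(\Delta p\,\phi^{-1}\log s)\le\phi s/100$. Every step preserves the inequality $e(A,R)\le\frac\phi2\operatorname{vol}A$. If $\operatorname{vol}A\le0.6s$, then
$$\tfrac23\phi\operatorname{vol}A\le e(A,S\setminus A)\le\tfrac\phi2\operatorname{vol}A+\phi s/100,$$
so in fact $\operatorname{vol}A\le0.06s$. A step adds at most $s/2$ to $\operatorname{vol}A$, so the stronger bound always holds. In particular, $R$ is never empty.

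The set $A$ never shrinks, and each step enlarges $A$ or the model. So the process ends with a model of $H$. ∎

A grid minor in $L(M)$ need not give a wall in $M$. The next three statements concern $L(M)$, but they exclude grids only in $M$.

**Lemma 6.** *Let $M$ have no $r\times r$ grid minor, and let $\Lambda$ be an induced subgraph of $L(M)$. Suppose that $\Lambda$ has $26r$ disjoint $A$–$B$ paths and also $26r$ disjoint $A'$–$B'$ paths. Then it has an $A$–$B$ path and an $A'$–$B'$ path that are disjoint.*

*Proof.* Suppose not. We may assume that $\Lambda=L(M)$.

Fix an $A$–$B$ path $P$. Number the given $A'$–$B'$ paths $Q_1,Q_2,\dots$ in the order in which $P$ first meets them. Each $Q_j$ separates $A$ from $B$.

For $i<j$, the path $Q_i$ is connected to $A$ in $\Lambda-Q_j$. So it is not connected to $B$ there, and the last vertex of $P$ in $Q_i$ precedes the last vertex of $P$ in $Q_j$. Consequently, in $\Lambda-Q_j$, all earlier paths are connected to $A$ and all later paths are connected to $B$.

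The odd-numbered paths are therefore pairwise nonadjacent. They correspond to $13r$ vertex-disjoint connected subgraphs of $M$. By symmetry, the same holds for $13r$ of the $A$–$B$ paths.

Choose an end $\pi(e)$ of every edge $e$ of $M$. Then $M$ has $13r$ disjoint $\pi(A)$–$\pi(B)$ paths and $13r$ disjoint $\pi(A')$–$\pi(B')$ paths. Every $\pi(A)$–$\pi(B)$ path meets every $\pi(A')$–$\pi(B')$ path. Otherwise their edge sets, extended by the terminal edges, would contain the two disjoint paths sought in $\Lambda$.

Add vertices $s_1,t_1,s_2,t_2$ with neighbourhoods $\pi(A),\pi(B),\pi(A'),\pi(B')$ respectively, and apply (Q2a). Both families of paths shorten to families in the resulting plane graph. By planarity, every path of one family still meets every path of the other. After deleting the four new vertices, the unions of one path from each family form a bramble of order at least $13r$.

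By (Q2b), what remains contains a subdivision of the $2r$-wall. This subdivision is triangle-free, so it uses at most two edges of each added clique, and these edges have a common end. Contract the corresponding component of $U$ into that end. This shows that the $2r$-wall is a minor of $M$. But the $2r$-wall has an $r\times r$ grid minor, a contradiction. ∎

The next proof uses the dichotomy between many leaves and long induced paths from [12, 2].

**Lemma 7.** *Let $M$ have no $r\times r$ grid minor, and let $\Lambda$ be a connected induced subgraph of $L(M)$. Let $A,B$ be linked $w$-sets in $\Lambda$, where $t\ge2$ and $w\ge C_2rt$ for a suitable absolute constant $C_2$. Then there are $t$ disjoint $A$–$B$ paths such that any two are joined by a path internally disjoint from all $t$.*

*Proof.* Fix a family $\mathcal P$ of $w$ disjoint $A$–$B$ paths. Define a connected simple graph $\mathcal G$ on $\mathcal P$: two members are adjacent if some path joins them with no internal vertex in $\bigcup\mathcal P$. Take a spanning tree of $\mathcal G$ with as many leaves as possible. If it has at least $t$ leaves, any $t$ of them suffice. Assume that it has fewer.

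Suppose that all vertices within tree distance two of $v$ have tree degree two. Then $v$ has degree two in $\mathcal G$. Indeed, if $vu$ were a non-tree edge and the tree path to $u$ began $v,x,y$, then replacing $xy$ by $vu$ would increase the number of leaves.

Put $z=26r$. All but at most $2t$ vertices have tree degree two, and these form at most $2t$ paths. Hence, for large $C_2$, there are $t$ disjoint *runs*, each consisting of $4z+4$ consecutive vertices of degree two in $\mathcal G$.

Divide a run into consecutive blocks of $z+2$, $2z$ and $z+2$ members. Link the $A$-ends of the middle block to the $B$-ends of $2z$ paths outside the run. At least $z$ of the linking paths traverse the same outer block, say $P_0,\dots,P_{z+1}$.

Let $R$ consist of $P_1,\dots,P_z$ and all components of $\Lambda-\bigcup\mathcal P$ adjacent to them. It is connected, and its outside neighbours lie in $P_0\cup P_{z+1}$. The graph $\Lambda[R]$ contains $z$ disjoint $A$–$B$ paths. It also contains $z$ disjoint paths from neighbours of $P_0$ to neighbours of $P_{z+1}$. By Lemma 6 it has an $A$–$B$ path $P^*$ such that $P_0$ and $P_{z+1}$ are connected through $R-P^*$.

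Do this for each run. The $t$ sets $R$ are disjoint and nonadjacent. After deleting the $t$ paths $P^*$, all vertices outside the sets $R$ still lie in one component, because every passage through a set $R$ can be rerouted. Each $P^*$ has a neighbour in that component. So the paths $P^*$ are as required. ∎

**Proposition 8.** *There is a threshold $\tilde O(rp^3)$ with the following property. If $M$ has no $r\times r$ grid minor and the treewidth of $L(M)$ is at least this threshold, then $L(M)$ contains every simple graph $H$ of size at most $p$ as a minor.*

*Proof.* We follow the assembly in [5], with unequal parameters. Assume $p\ge2$. Put $w=\lceil C_2rp\rceil$ and $\ell=2p$, and let $\rho=\tilde O(p)$ be a sufficiently large even integer. Let $\kappa=\tilde O(rp^3)$ satisfy the bound in (Q4).

Apply (Q3) in $L(M)$, with width $\kappa$ and length twice the number of rounds in (Q5). For each odd $i$, apply (Q4) to $A_i,B_i,Y_i$ in $C_i\cup\bigcup\mathcal Q_i$.

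Suppose that some application gives a chain of width $w$ and length $2p$. Lift it to $L(M)$ and take its subgraphs to be induced. Apply Lemma 7 with $t=p$ in each odd-numbered subgraph, and stitch. Assign the vertices of $H$ to distinct long paths. Each odd-numbered subgraph can then supply one prescribed edge of $H$.

Otherwise every application gives a crossbar. Stitch their $A_i$–$B_i$ paths into $\rho$ long paths. Play the game (Q5) on these paths, using one odd index $i$ per round. A bisection of the long paths bisects the ends of their hairs in $Y_i$. Linking the two halves in $S_i$ supplies a perfect matching across the bisection.

The union of the matchings is a minor of $L(M)$, up to parallel edges. It is regular of degree $\Delta=O(\log^2\rho)$, and it satisfies the expansion hypothesis of Lemma 5 with $\phi=1/(2\Delta)$. By the choice of $\rho$, it contains $H$ as a minor. ∎

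## 5. Routing inside a well-linked graph

From now on $r$ is sufficiently large, and
$$\alpha=\frac1{100\log r},\qquad W=\lceil r^4\log^{c}r\rceil,$$
where $c$ is a sufficiently large absolute constant.

A weighting $\partial$ of a graph $J$ is *well-linked* if
$$d_J(A)\ge\alpha\min\{\partial(A),\partial(V(J)\setminus A)\}\qquad\text{for all }A\subseteq V(J).$$
Suppose also that $\partial(V(J))\ge W$. Then the sets with $d_J(A)<\alpha W/3$ and $\partial(A)<\partial(V(J))/3$ form a tangle of order $\alpha W/3$. Its small sets satisfy
$$\partial(A)\le d_J(A)/\alpha.\tag{5}$$

We place *tokens* on vertices, allowing several on one vertex. A family of tokens is *free* if the weighting that counts them is free in this tangle.

**Proposition 9.** *Let $J$ be a connected graph with no $r\times r$ grid minor and with a well-linked weighting $\partial$ of total weight at least $W$. From any free family of $q\le r\log^{3/2}r$ tokens, one can discard at most $r$ so that the following holds. Any disjoint pairs of remaining tokens can be joined by edge-disjoint paths in $J$.*

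*Proof.* Assume $q\ge1$. Put $n=\lceil r\log^4r\rceil$, $K=\lceil\log n\rceil^2$ and $m=n/(4K)$. Then $q\le m/4$.

A union bound in the random graph $G(n,K^3/n)$ gives a graph $H$ with $n$ vertices and at most $nK^3$ edges such that:

- every set $S$ with $|S|\le m$ has at least $K|S|$ neighbours outside $S$;
- any two disjoint sets of size at least $m/4$ are joined by an edge.

If $j<n/4$ vertices are deleted from $H$, the second property leaves fewer than $m/4$ vertices outside the largest component. By the first property there are at most $j/K$ of them. Consequently:

**(∗)** If $j<n/4$ vertices are deleted from a graph with a model of $H$, then one component contains all but at most $2j$ of the branch sets entirely. Call it the *main component*.

**Step 1: a model of $H$ on the large side of the tangle.** Form $J^+$ by attaching $\partial(v)$ new leaves to each vertex $v$. The indicator weighting of the new leaves is well-linked in $J^+$, since $\alpha\le1$. Let $M$ be an edge-minimal spanning subgraph in which it is still well-linked. Clearly $M$ has no $r\times r$ grid minor.

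A balanced separator of $L(M)$ is a set of edges whose deletion from $M$ leaves at most half the new leaves in each component. Group these components into two sides, each with at least a third of the new leaves. This shows that $\operatorname{tw}L(M)+1\ge\alpha W/3$. Since $H$ has size $\tilde O(r)$, Proposition 8 gives a model of $H$ in $L(M)$, provided $c$ is large enough. Its branch sets are connected sets of edges of $M$.

Put $D=2q/\alpha$, so that $D=o(n)$. We claim:

**(∗∗)** A small set $A\subseteq V(J)$ with $d_J(A)\le q$ is incident with at most $2D$ branch sets.

Call $X\subseteq V(M)$ *dominant* if $d_M(X)\le D$ and $M[X]$ contains all but at most $2D$ branch sets. By (∗), every cut of size at most $D$ has a dominant side. By (5), $d_M(A)\le D$. So it suffices to show that $A$ is not dominant.

Suppose that it is. Choose a minimal dominant set $B\subseteq A$ and an edge $e$ of $M[B]$. By minimality of $M$, the edge $e$ leaves a set $X$ that minimizes $d_M$ among all sets containing the same new leaves. Since $B$ contains no new leaf, $d_M(X\setminus B)\ge d_M(X)$. Thus (1) gives $d_M(B\setminus X)\le D$. The same argument for the complement of $X$ gives $d_M(B\cap X)\le D$.

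Both $B\setminus X$ and $B\cap X$ are proper subsets of $B$, so their complements are dominant. These two complements and $B$ have empty intersection. But $n>6D$, so some branch set lies in all three. This contradiction proves (∗∗).

**Step 2: attaching the tokens.** We adapt the contraction argument of Robertson and Seymour [15]. For each token, add to $J^+$ a further pendant edge at its vertex. Let $\Lambda$ be the line graph of the result, and let $T\subseteq V(\Lambda)$ be the set of these $q$ edges.

A *barrier* is a set of at most $2q$ vertices of $\Lambda$ whose deletion leaves a main component disjoint from $T$. The set $T$ is itself a barrier.

We show that every barrier $S$ has at least $q$ elements. Suppose that $|S|<q$. Let $A$ be the set of vertices of $J$ incident with no edge of the main component. Then $S$ contains every edge of $J$ leaving $A$, and every token edge at a vertex outside $A$. The set $V(J)\setminus A$ is incident with at least $n-2q$ branch sets, so by (∗∗) it is not small. Hence $A$ is small and carries at most $d_J(A)$ tokens. It follows that $|S|\ge q$, a contradiction.

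Now contract edges of $\Lambda$ inside branch sets for as long as every barrier still has size at least $q$. We work in the resulting graph. Both ends of any remaining edge inside a branch set lie in a barrier of size $q$, since otherwise that edge could be contracted.

Choose a barrier of size $q$ whose main component $Q$ is minimal. Let $Q'$ be the main component of any other barrier of size $q$. Writing $N$ for the outside neighbourhood, submodularity gives
$$|N(Q\cap Q')|+|N(Q\cup Q')|\le|N(Q)|+|N(Q')|\le2q.$$
Both sets on the left are barriers, because $Q\cap Q'$ contains at least $n-4q$ branch sets. So both have size $q$. The main component of the first lies in $Q\cap Q'$, and minimality gives $Q\subseteq Q'$.

It follows that every branch set in $Q$ is a single vertex. Thus the set $F$ of vertices of $H$ whose branch sets are not single vertices has size at most $2q$. We regard $H-F$ as a subgraph of the contracted graph.

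A set of fewer than $q$ vertices separating $T$ from $H-F$ would be a barrier. By Menger's theorem there are therefore $q$ disjoint paths from $T$ to $H-F$, meeting $H-F$ only in their last vertices. Let $E$ be the set of these last vertices.

**Step 3: routing in $H$.** We use (Q6), as Bucić and Montgomery [1] do. Call a pair $(Y,Z)$ of subsets of $V(H)$ *$(a,\mu)$-expanding* if every $S\subseteq V(H)\setminus Y$ with $|S|\le\mu$ has at least $a|S|$ neighbours outside $S\cup Y\cup Z$.

We need a pruning rule. If $(Y,Z)$ is $(a,\mu)$-expanding and $2|Z'|/a\le\mu/2$, then there is a set $Y'$ with $|Y'|\le2|Z'|/a$ such that $(Y\cup Y',Z\cup Z')$ is $(a/2,\mu/2)$-expanding. To see this, take a largest set $Y'\subseteq V(H)\setminus Y$ of size at most $\mu$ that has at most $a|Y'|/2$ neighbours outside $Y\cup Y'\cup Z\cup Z'$. Expansion gives $|Y'|\le2|Z'|/a$. Any set violating the conclusion could be added to $Y'$, contradicting its choice.

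The pair $(\emptyset,\emptyset)$ is $(K,m)$-expanding. Put $Z=F\cup E$. Pruning gives a $(K/2,m/2)$-expanding pair $(Y,Z)$ with $|Y|\le6q/K\le r$. Discard the tokens whose paths end in $Y$.

Consider disjoint pairs of vertices of $E\setminus Y$. Adjacent pairs are joined directly. For each other pair, consider the interiors of its connecting paths that avoid $Z$ and have at most $2\lceil\log n\rceil$ vertices. We verify the condition of (Q6) for these families.

Let $I$ be a nonempty set of these pairs, and let $|Z'|\le4\lceil\log n\rceil|I|$. Pruning again gives a $(K/4,m/4)$-expanding pair $(Y\cup Y',Z\cup Z')$ with $|Y'|\le4|Z'|/K<|I|$. So some pair $x,y$ in $I$ avoids $Y'$.

Grow balls from $x$ and $y$ through vertices outside $Y\cup Y'\cup Z\cup Z'$. Within $\lceil\log n\rceil$ steps, each ball has more than $m/4$ vertices. The two balls then meet or are adjacent. This gives a permitted interior avoiding $Z'$, as required.

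By (Q6), all the pairs are joined by disjoint paths whose interiors avoid $Z$. Add the paths from Step 2 and undo the contractions. We obtain disjoint connected sets of edges joining the paired token edges. These sets contain the required edge-disjoint paths in $J$. ∎

## 6. From clusters to a wall

For $C\subseteq V(G)$ and $v\in C$, let $\partial_C(v)$ be the number of edges from $v$ to $V(G)\setminus C$. Call $C$ a *cluster* if $G[C]$ is connected and $\partial_C$ is well-linked in $G[C]$. The idea of arranging clusters along a tree of small degree comes from [2].

**Proposition 10.** *Let $G$ have maximum degree at most $15r^2$. Suppose that $G$ has $2r$ disjoint clusters $C$, each with $d(C)>W$, and that no cut of size at most $W$ separates one of them from another. Then $G$ immerses the $r$-wall.*

*Proof.* We may assume that $G$ has no $r\times r$ grid minor.

**Step 1: a tree of clusters.** Contract the clusters and apply (Q7) with $k=\lfloor W/10\rfloor$. The resulting paths have fewer than $4kr$ ends in total. So there are $r$ clusters $C_1,\dots,C_r$, each of which is an end of at most $4k$ paths.

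Form $G'$ from $G$ by contracting only $C_1,\dots,C_r$, and then deleting the edges at these $r$ vertices that the paths do not use. Each of the $r$ vertices has degree at most $4k$.

Consider a cut of $G'$ that separates two of them. Move each of the other $r$ clusters entirely to the side holding most of its boundary weight. By well-linkedness, this multiplies the size of the cut by at most $1/\alpha$. The new cut is crossed by a path from each of the $k$ trees. Hence the original cut has size at least $\alpha k$.

Apply (Q7) in $G'$ with $k'=\lfloor\alpha k/10\rfloor$. This gives $k'$ trees on $\{1,\dots,r\}$. Call a pair *rare* if it is an edge of fewer than $k'/r^2$ of these trees. At least $k'/2$ trees contain no rare pair. Their average has degree at most $8k/k'\le100/\alpha$ at each vertex.

By (Q8), there is a tree $\tau$ on $\{1,\dots,r\}$ with no rare pair and with maximum degree $\Delta_0=O(\log r)$. Each edge $ij$ of $\tau$ has a *bundle* of at least $k'/r^2=\Omega(r^2/\log r)$ paths from $C_i$ to $C_j$ in $G$. All these paths are edge-disjoint, and are internally disjoint from $C_1\cup\dots\cup C_r$.

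**Step 2: making the ends free.** Give $G[C_i]$ the tangle defined by $\partial_{C_i}$, and put a token at each end of each bundle path.

Suppose that we have selected a free family of $\beta=\tilde O(r)$ tokens in $C_i$. By Lemma 3(a) and (5), at most $\beta/\alpha$ of the other tokens in $C_i$ cannot be added to it. So, for $s=\tilde O(r)$, if each bundle at $C_i$ has at least $2\Delta_0s/\alpha$ paths, we can greedily select $s$ paths from each so that all the selected ends in $C_i$ form a free family.

Take a proper 2-colouring of $\tau$. Make this selection at the clusters of the first colour, with $s=\lceil8\Delta_0r/\alpha\rceil$. Among the selected paths, select again at the clusters of the second colour, with $s=4r$. Every bundle now has $4r$ paths, and the tokens in every $C_i$ are free.

**Step 3: choosing branch vertices.** In each $C_i$ we choose $4r$ distinct vertices, one at a time, and add three tokens at each while keeping the family free.

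Suppose that this process gets stuck after choosing a set $Y$ with $|Y|<4r$. There are $O(r\log r)$ tokens in $C_i$. By Lemma 3(b), all non-thin vertices outside $Y$ lie in a small set $U$ with $d_{G[C_i]}(U)=O(r\log r)$.

Singletons are small, by the degree bound. Adding the vertices of $Y$ to $U$ one at a time keeps the cut size $O(r^3)$, which is less than $\alpha W/3$. So $U\cup Y$ is small by (T). This contradicts Lemma 3(c), so the process does not get stuck.

**Step 4: routing the wall.** Each $C_i$ now has a free family of $O(r\log r)$ tokens. Apply Proposition 9 to each $G[C_i]$. In every bundle, at least $2r$ paths keep both their tokens. In every $C_i$, at least $r$ chosen vertices keep their three tokens.

List the nodes of $\tau$ in depth-first preorder. Map the $j$th row of the wall injectively to such chosen vertices in the $j$th cluster of this list.

There are at most $r$ edges between consecutive rows. Each edge of $\tau$ lies on at most two of the tree paths between consecutive nodes in the list. So every vertical edge of the wall can be assigned its own surviving bundle path on each edge of the corresponding tree path.

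It remains to make the connections inside the clusters. These are the horizontal edges, the connections from branch vertices to bundle paths, and the connections between consecutive bundle paths. Since the wall is subcubic, they can be specified by disjoint pairs of surviving tokens. Proposition 9 supplies edge-disjoint paths for all of them.

We obtain edge-disjoint trails representing the edges of the wall, with distinct branch vertices. Shortening the trails to paths gives the immersion. ∎

## 7. The decomposition

In the next lemma, the minimal clustering follows [4, 2], and the well-linked decomposition goes back to Räcke [14].

**Lemma 11.** *Let $G$ be connected, with maximum degree at most $15r^2$ and no $r$-wall immersion. Consider a tangle of order $4W$ in which all singletons are small. Then $V(G)$ can be partitioned into $\tilde O(r^3)$ small sets.*

*Proof.* Call a small set $A$ *admissible* if $d(A)\le W$. Singletons are admissible. Choose a cover $\mathcal P$ of $V(G)$ by admissible sets that minimizes the *cost* $\sum_{P\in\mathcal P}d(P)$. By uncrossing and passing to components, we may assume that $\mathcal P$ is a partition into connected sets.

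Contract its parts to obtain a graph $\Gamma$. All degrees in $\Gamma$ lie between $1$ and $W$, and $\operatorname{vol}\Gamma$ is the cost.

It suffices to show that $\operatorname{vol}\Gamma=\tilde O(r^3W)$. We can then group the parts greedily into $\tilde O(r^3)$ groups of volume at most $2W$. The union of each group is small, by repeated use of (T).

**Step 1: splitting $\Gamma$ into expanders.** Put $\phi(s)=1/(16\log^2s)$. Starting with $V(\Gamma)$, split a set $S$ into $S_1,S_2$ whenever
$$e(S_1,S_2)<\phi(\operatorname{vol}S)\min\{\operatorname{vol}S_1,\operatorname{vol}S_2\}.$$
Volumes are always measured in $\Gamma$.

Charge the cut edges to the vertices of the side of smaller volume, in proportion to their degrees. Whenever a vertex is charged, the volume of its set at least halves. So the number of cut edges is at most
$$\operatorname{vol}\Gamma\cdot\sum_{j\ge1}\frac1{16j^2}\le\frac{\operatorname{vol}\Gamma}8.$$
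Thus the final sets satisfy $\sum d(S)\le\frac14\operatorname{vol}\Gamma$. Call a final set *dense* if $\operatorname{vol}S>2d(S)$. The dense sets carry at least half the total volume.

The graph $\Gamma$ is a minor of $G$, so it has no $r$-wall minor. By Lemma 5, a final set of volume $s\ge2$ satisfies $s=O(Wr^2\log^5s)$. Hence every final set has volume $\tilde O(r^2W)$, and in particular at most $r^{12}$.

It remains to show that there are at most $2r$ dense sets. Suppose that there are more, and regard them as subsets of $V(G)$. Each satisfies $1\le d(S)\le r^{12}$.

**Step 2: splitting a dense set into clusters.** Starting with a dense set $S$, split a set $C$ whenever $\partial_C$ is not well-linked in $G[C]$, along a cut that witnesses this.

Suppose that the two sides have boundary weights $a\le b$ and that the cut has $e<\alpha a$ edges. The split replaces the value $x=d(C)=a+b$ by the two positive values $a+e\le2x/3$ and $b+e\le x$. Put $\psi(x)=x\log(r^{12}x)$. Then
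$$\psi(a+e)+\psi(b+e)-\psi(x)\le48e\log r-a\log(3/2)\le0.$$
So $\sum\psi(d(C))$ never increases. For $1\le x\le r^{12}$ we have $12x\log r\le\psi(x)\le24x\log r$. The final partition of $S$ therefore satisfies
$$\sum_C d(C)\le2d(S)<\operatorname{vol}S.\tag{6}$$
Since $G$ is connected, every component of a final part has positive boundary weight. Well-linkedness then forces the part to be connected. So the final parts are clusters.

**Step 3: finding $2r$ inseparable clusters.** Two disjoint sets cannot both have small complements. Hence, after discarding at most one dense set, none of our clusters has a small complement. Every remaining cluster with $d(C)\le W$ is then admissible.

Each remaining dense set $S$ contains a cluster $C$ with $d(C)>W$ that lies in no admissible set. Otherwise every cluster $C\subseteq S$ could be covered by an admissible set of cost at most $d(C)$. By (6), using these sets in place of the members of $\mathcal P$ inside $S$ would reduce the cost.

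We obtain $2r$ disjoint clusters of this kind. A cut of size at most $W$ cannot separate two of them, since its small side would be an admissible set containing one. Proposition 10 now gives an immersion of the $r$-wall, a contradiction. ∎

*Proof of Theorem 1.* Since $f$ is nondecreasing, we may assume that $r$ is large. We show that $f(r)\le32W$. By Lemma 4, it suffices to consider a connected graph $G$ with no $r$-wall immersion and maximum degree at most $15r^2$.

We claim that every set $U$ with $|U|\ge2$ and $d(U)\le32W$ can be partitioned into at least two and at most $\tilde O(r^3)$ nonempty sets, each with $d\le32W$.

If $d(U)\le16W$, split off a single vertex. Otherwise let $\omega=\partial_U$, extended by zero outside $U$. For every set $A$,
$$d(U\cap A)\le\omega(A)+d(A).\tag{7}$$

Suppose that some $A$ has $d(A)<4W$, and that both $A$ and its complement have weight at least $4W$. Then (7) shows that $U\cap A$ and $U\setminus A$ form the required partition.

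If there is no such $A$, the sets with $d(A)<4W$ and $\omega(A)<4W$ form a tangle of order $4W$. All singletons are small in it. Take the partition from Lemma 11 and intersect its parts with $U$. By (7), each intersection has $d<8W$. None equals $U$, because $\omega(U)>16W$. This proves the claim.

Apply the claim recursively, starting from $V(G)$, until only singletons remain. Use the recursion tree as the decomposition tree, with the singletons as the bags at its leaves and all other bags empty. The adhesion is at most $32W$, and every torso has $\tilde O(r^3)$ vertices. For large $r$, this gives $\operatorname{tcw}(G)\le32W=O(r^4\log^cr)$. ∎
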